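\documentclass{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{thmtools,thm-restate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\fO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\alg}[1]{\textup{\texttt{#1}}}
\DeclareMathOperator{\OPT}{OPT}

\title{Simple decremental tree sums\\ by splitting polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berendsohn and Soko{\l}owski (2026) showed that the component sums of an $n$-vertex weighted forest can be maintained under $m$ edge deletions, weight updates and queries in $\fO((m+n)\log^* n)$ time. They also gave a universally optimal data structure for this problem.

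We give short, self-contained proofs of both results. A single lemma about circular lists replaces their binarization, their micro-macro decomposition and their use of a decremental connectivity structure. The first bound improves to $\fO(m+n\log^* n)$, and repeated use of the lemma gives $\fO((m+n)\alpha(n))$. For universal optimality, a telescoping sum and a packing argument replace three lemmas on the behavior of the optimum.
\end{abstract}

\section{Introduction}

Dynamic trees~\cite{ST83} report the total weight of any component of a changing forest in logarithmic time per operation. When edges are only deleted, one can hope for more. Even and Shiloach~\cite{ES81} obtained constant-time connectivity queries with $\fO(n\log n)$ total deletion time, and Alstrup, Secher and Spork~\cite{ASS97} reduced the latter to $\fO(n)$ with word-level techniques that do not accommodate weights. For a weighted \emph{path}, Gabow's list-splitting structure~\cite{Gab85} takes inverse-Ackermann time per operation; see Pettie~\cite{Pet14}. General weighted forests were treated recently by Berendsohn and Soko{\l}owski~\cite{BS26}. This paper simplifies the proofs of their results on tree sums. We do not address their separate results on subtree sums.

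\paragraph{Setting.}
We are given a rooted forest $F$ on $n\ge 2$ vertices, with weights $w(v)$ from a commutative group. The following operations arrive online:
\begin{itemize}[nosep]
\item $\alg{cut}(v)$ detaches the non-root vertex $v$ from its parent;
\item $\alg{update-weight}(v,x)$ replaces $w(v)$ by $x$;
\item $\alg{tree-sum}(v)$ reports the total weight of the component of $v$.
\end{itemize}
As in~\cite{BS26}, we use the \emph{group model}. This is a Word RAM that can also store, add and subtract weights in constant time, but cannot inspect or compare them. A data structure must be correct for every commutative group. All running times include initialization.

\subsection{Results and techniques}

\paragraph{Tree sums by splitting polygons.}
Our first theorem contains the $\fO((m+n)\log^* n)$ bound of~\cite[Theorem~1.1]{BS26}.

\begin{restatable}{theorem}{restateMain}\label{t:main}
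Any $m$ operations \alg{cut}, \alg{update-weight} and \alg{tree-sum} on a weighted $n$-vertex forest can be processed online in $\fO(m+n\log^* n)$ time. Each weight update and each query takes $\fO(1)$ time in the worst case.
\end{restatable}

The proof in~\cite{BS26} makes the forest binary and decomposes it into clusters with at most two boundary vertices. A recursive structure inside each cluster is then kept consistent with a weighted forest on the boundary vertices, using the connectivity structure of~\cite{ASS97}.

We observe that no structure is needed inside the clusters, so their shape does not matter. We chop the Euler tour of a tree into blocks of length $b\approx\log n$ and keep track of the block sums. Only $\fO(n/b)$ cuts have two sides longer than $2b$, so these cuts can afford to rescan the blocks they hit. Every other cut has a short side, which we remove element by element and treat as a new, independent instance.

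Euler tours are a standard representation of dynamic trees~\cite{HK99}. Handing blocks of a list to a slower structure is the idea behind classical list splitting~\cite{HU73,Gab85}. La Poutr\'e~\cite{LaP91} studied the splitting of unweighted circular lists, and Berendsohn~\cite{Ber26} also splits contracted nodes as edges are deleted. No result of these papers is used as a black box. With the Ackermann-type recursion of~\cite{Gab85,Pet14}, our reduction also improves the bound of~\cite{BS26}.

\begin{restatable}{theorem}{restateAlpha}\label{t:alpha}
Any $m$ operations on a weighted $n$-vertex forest can be processed online in $\fO((m+n)\alpha(n))$ time, where $\alpha$ is the inverse Ackermann function.
\end{restatable}

\paragraph{Universal optimality.}
Let $\OPT(F,m)$ be the least number of additions and subtractions with which some data structure, possibly tailored to $F$ and $m$, handles all initial weights and all sequences of $m$ operations on $F$. The following is~\cite[Theorem~5.1]{BS26}, which implies~\cite[Theorem~1.3]{BS26}.

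\begin{restatable}{theorem}{restateOpt}\label{t:opt}
One data structure, which is not told $m$, processes any $m$ operations on any $n$-vertex forest $F$ in $\fO(\OPT(F,m)+m+n)$ time.
\end{restatable}

Here we keep the plan of~\cite{BS26}, which goes back to Pettie and Ramachandran~\cite{PR02}: precompute optimal algorithms for tiny trees, and compare their total cost with the optimum for $F$. We also take two arguments from~\cite{BS26} and prove them again, namely doubling a time budget and super-additivity for zero initial weights. The savings are elsewhere. The reduction to tiny trees is one more use of our list lemma. A telescoping sum removes the initial weights, in place of a second tree decomposition and simulation~\cite[Lemmas~5.5 and~5.6]{BS26}. A packing argument avoids any bound on the growth of $\OPT(F,m)$ in $m$~\cite[Lemma~5.7]{BS26}.

\section{Preliminaries}\label{s:prelim}

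Logarithms have base two, and $\log^* n$ is the least $i\ge1$ such that taking the logarithm $i$ times brings $n$ down to at most $1$. A \emph{subtree} is any connected subgraph of a forest.

\paragraph{Polygons.}
A \emph{polygon} $P$ is a circular doubly linked list of at least three weighted \emph{corners}. Its \emph{size} $|P|$ is the number of corners minus two, so it has at most $3|P|$ corners. A \emph{polygon structure} starts with one polygon and supports three operations:
\begin{itemize}[nosep]
\item $\alg{add}(x,\delta)$ adds $\delta$ to the weight of the corner $x$;
\item $\alg{sum}(x)$ reports the total weight of the polygon containing $x$;
\item $\alg{split}(x,y)$ applies to a polygon $(x,A,y,B)$, where $A$ and $B$ are nonempty sequences of corners. It replaces this polygon by $(x,A,y)$ and $(y',B,x')$, where $x'$ and $y'$ are new corners of weight zero, and returns $x'$ and $y'$.
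\end{itemize}
In other words, \alg{split} cuts along a diagonal. The new sizes are $|A|$ and $|B|$, so \emph{the total size never changes}. The \emph{splitting time} of a polygon structure is the total time spent on initialization and on all \alg{split} operations.

\paragraph{Trees as polygons.}
Give each vertex $v$ three corners $v^-,v,v^+$ with weights $0,w(v),0$. The \emph{tour} of $v$ consists of $v^-,v$, then the tours of the children of $v$, and then $v^+$. We represent a tree by the tour of its root, read circularly, in which we allow extra corners of weight zero. Initially, a tree with $h$ vertices has a polygon of size $3h-2$.

Now $\alg{tree-sum}(v)$ is $\alg{sum}(v)$, and $\alg{update-weight}(v,x)$ is $\alg{add}(v,x-w(v))$. Moreover, $\alg{cut}(v)$ is $\alg{split}(v^-,v^+)$; this is legal because $A$ contains $v$ and $B$ contains its parent. It therefore suffices to run one polygon structure for each initial tree.

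\section{Tree sums in \texorpdfstring{$\fO(m+n\log^* n)$}{O(m + n log* n)} time}

The goal of this section is the following.

\restateMain*

\subsection{Relabeling the smaller side}

Like~\cite{BS26}, we start from the technique of Even and Shiloach~\cite{ES81}.

\begin{lemma}\label{l:base}
There is a polygon structure with constant-time \alg{add} and \alg{sum}, and with splitting time $\fO(s+s\log s)$ for initial size $s$.
\end{lemma}
\begin{proof}
Each corner points to a record holding the total weight of its polygon. This gives \alg{add} and \alg{sum} in constant time. For \alg{split}, relink the lists and walk around both new polygons in lockstep until one walk ends. Give that polygon a new record, compute its total, and subtract the total from the old record. This takes $\fO(\min\{|A|,|B|\})$ time. Meanwhile the nonnegative quantity $\sum_P|P|\log|P|$, initially $s\log s$, drops by at least $\min\{|A|,|B|\}$.
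\end{proof}

\subsection{Releasing small polygons}

We now allow a structure to \emph{release} a polygon. This means that it hands over the list with its current weights, and receives no further operations on it.

\begin{lemma}\label{l:release}
Let $D$ be a polygon structure and let $b\ge1$ be an integer. There is a polygon structure that releases only polygons of size at most $2b$, and has the following costs for initial size $s$.
\begin{enumerate}[nosep,label=(\alph*)]
\item Each \alg{add} or \alg{sum} takes constant time plus one such operation in $D$.
\item The splitting time is $\fO(s)$, plus the time for $\fO(s)$ calls to $D.\alg{add}$, plus the splitting time of at most one instance of $D$, whose initial size is at most $s/b$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $s\le 2b$, release the polygon at once. Otherwise we maintain this invariant:
\begin{quote}
Each unreleased polygon $P$ has its own polygon $P^*$ in $D$. Each corner of $P^*$ stands for a \emph{block}, which is a possibly empty sequence of at most $b$ corners, and carries their total weight. Concatenating the blocks around $P^*$ gives $P$.
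\end{quote}
Every corner of $P$ stores its weight and a pointer to its block. Initially we chop the polygon into $\lceil (s+2)/b\rceil$ blocks. This number lies between $3$ and $s/b+2$, so the blocks form a polygon of size at most $s/b$. An \alg{add} or \alg{sum} is forwarded to the block of the given corner, and \alg{add} also updates the corner itself.

Consider $\alg{split}(x,y)$ on $P=(x,A,y,B)$, and let $X$ and $Y$ be the blocks of $x$ and $y$. Relink the lists, and let $x'$ and $y'$ point to $X$ and $Y$. Then walk along $A$ and $B$ in lockstep, until one of them ends or both are known to be longer than $2b$.

\begin{itemize}
\item \emph{The walk finds a new polygon $Q$ with $|Q|\le 2b$.} Subtract the weight of each corner of $Q$ from its block using $D.\alg{add}$, and release $Q$. The other new polygon arises from $P$ either by deleting $B$, or by deleting $A$ and replacing $x,y$ by $x',y'$. So it can take over $P^*$, and the invariant holds.

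This costs $\fO(|Q|)$ time and calls to $D.\alg{add}$. The sizes of all released polygons add up to at most $s$.

\item \emph{Both $A$ and $B$ are longer than $2b$.} A block containing both $x$ and $y$ would contain all of $A$ or all of $B$, so $X\ne Y$. Write $X=(X_1,x,X_2)$, $Y=(Y_1,y,Y_2)$ and $P^*=(X,\cA,Y,\cB)$. Expanding the blocks in $\cA$ and $\cB$, we have
\[ A=(X_2,\cA,Y_1),\qquad B=(Y_2,\cB,X_1). \]
As $|A|,|B|>2b$, neither $\cA$ nor $\cB$ is empty. Hence we may call $D.\alg{split}(X,Y)$, which yields $(X,\cA,Y)$ and $(Y',\cB,X')$. Move the corners $(X_1,x')$ to the block $X'$ and the corners $(y',Y_2)$ to the block $Y'$, transferring each weight with two calls to $D.\alg{add}$. These corners are found by walking backwards from $x'$ and forwards from $y'$ until the block pointer changes. This restores the invariant.

Besides the one \alg{split} in $D$, this costs $\fO(b)$ time and calls to $D.\alg{add}$. The quantity $\sum_P\max\{|P|-2b,0\}$ starts below $s$, never increases, and drops by $2b$ in this case. So the case occurs at most $s/(2b)$ times.\qedhere
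\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For a polygon of size $s\le 8$, use Lemma~\ref{l:base}. For $s>8$, use Lemma~\ref{l:release} with $b=\lceil\log s\rceil$ and with $D$ from Lemma~\ref{l:base}, and start a new instance of the same construction on each released polygon. Every corner points to the one instance currently in charge of it, so \alg{add} and \alg{sum} take constant time.

Excluding its recursive instances, an instance of size $s$ has splitting time $\fO(s+\frac sb\log s)=\fO(s)$. The instances at any one depth of the recursion have total size at most $s$. Each recursive step reduces a size $s'$ to at most $2\lceil\log s'\rceil<s'$, so the depth is $\fO(\log^* s)$. Thus the splitting time is $\fO(s\log^* s)$. Summing over the initial trees, whose polygons have total size less than $3n$, proves the theorem.
\end{proof}

\subsection{Iterating further}

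This subsection is not needed in the rest of the paper. For integers $r\ge1$, let $\lambda_1(r)=\lceil\log r\rceil$, and define
\[ \lambda_{t+1}(1)=0,\qquad \lambda_{t+1}(r)=1+\lambda_{t+1}(\lambda_t(r))\quad\text{for } r\ge2. \]
By induction, $1\le\lambda_t(r)<r$ for $r\ge2$. Up to an additive constant, the inverse Ackermann function is $\alpha(n)=\min\{t:\lambda_t(n)\le3\}$; see~\cite{Niv10}.

\restateAlpha*
\begin{proof}
For $t\ge1$ and $r\ge2$, we build a polygon structure $D_{t,r}$ for initial sizes $s\le4r$. It takes $\fO(t)$ time per \alg{add} or \alg{sum}, and has splitting time at most $c\,t\,s\,\lambda_t(r)$ for an absolute constant $c$. Lemma~\ref{l:base} provides $D_{1,r}$.

To build $D_{t+1,r}$, put $r'=\lambda_t(r)$ and apply Lemma~\ref{l:release} to $D_{t,r}$ with $b=2r'$. Released polygons have size at most $4r'$. Hand them to $D_{t+1,r'}$, or to Lemma~\ref{l:base} if $r'=1$. As before, corners point to the instance in charge of them. So each \alg{add} or \alg{sum} takes constant time plus at most one call with parameter $t$.

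The instance of $D_{t,r}$ has splitting time at most $ct\frac{s}{2r'}r'=cts/2$. The instances of $D_{t+1,r'}$, if any, have total splitting time at most $c(t+1)s\lambda_{t+1}(r')$. The remaining splitting time is $\fO(ts)$ with a constant independent of $c$, hence at most $cts/2$ for large $c$. The total is at most $c(t+1)s(1+\lambda_{t+1}(r'))=c(t+1)s\lambda_{t+1}(r)$.

Finally, use $D_{\alpha(n),n}$ for each initial tree. The required values $\lambda_t(r)$ are tabulated from the recurrence in $\fO(n\alpha(n))$ time.
\end{proof}

\section{Tree sums in universally optimal time}

We turn to the second result of~\cite{BS26}. From now on, $F$ is the initial forest and $k=2\log^* n$.

\restateOpt*

First we reduce to tiny trees.

\begin{corollary}\label{c:tiny}
In $\fO(m+n)$ total time we can process all operations except those on released trees. The released trees are vertex-disjoint subtrees of $F$ with at most $k$ vertices each.
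\end{corollary}
\begin{proof}
For each initial tree, apply Lemma~\ref{l:release} with $b=\log^* n$ to the polygon structure from the proof of Theorem~\ref{t:main}. As $s<3n$, the splitting time is $\fO(s+\frac sb\log^* s)=\fO(s)$. The size of a polygon is at least the number of vertices of its tree, so released trees have at most $2b=k$ vertices. An explicit copy of the current weighted forest lets us list each released tree in time linear in its size.
\end{proof}

Handling the released trees by brute force gives the bound $\fO(n+m\log^* n)$. With 0-1 weights, the shape, deleted edges and weights of a released tree fit into $\fO(k)$ bits. Its operations then become lookups in a table of size $2^{\fO(k)}$, which recovers the $\fO(m+n)$ bound of~\cite[Theorem~1.2]{BS26}.

\subsection{Optimal play on tiny trees}

We phrase the computation trees of~\cite{BS26} as a game on a forest $T$ whose weights are initially zero. The \emph{solver} holds a list of linear forms with integer coefficients, initially just $0$. In each \emph{round}, the \emph{adversary} announces a legal $\alg{cut}(v)$, a $\alg{tree-sum}(v)$, or an $\alg{add}(v)$. The last operation increases $w(v)$ by a new variable, which is appended to the list. The solver then makes any number of \emph{steps}, each of which appends the sum or difference of two list entries. At the end of a \alg{tree-sum} round, the answer must be on the list.

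Let $Z(T,j)$ be the least number of steps with which the solver can be sure to complete $j$ rounds. It is nondecreasing in $j$. Running a data structure over the group of linear forms gives a strategy, with one extra step to turn each \alg{add} into an \alg{update-weight}. For an optimal data structure and for that of Lemma~\ref{l:base}, this yields
\begin{align}
Z(F,m)&\le\OPT(F,m)+m,\label{e:opt}\\
Z(T,j)&=\fO(k^2+j)\qquad\text{if } |V(T)|\le k.\label{e:crude}
\end{align}

\begin{lemma}\label{l:tiny}
After one precomputation taking $2^{k^{\fO(1)}}$ time, we can process any $q$ operations on any weighted tree $T$ with at most $k$ vertices in $\fO(|V(T)|+q+Z(T,4q))$ time, without knowing $q$.
\end{lemma}
\begin{proof}
\emph{Removing the initial weights.}
For each $v$, compute the total initial weight $\sigma(v)$ of the descendants of $v$ in $T$, including $v$. This takes $\fO(|V(T)|)$ time. We translate the $q$ operations into at most $4q$ rounds on a copy of $T$ with zero weights:
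\begin{itemize}[nosep]
\item When the first operation arrives, add $\sigma(r)$ to the root $r$.
\item For $\alg{cut}(v)$, add $\sigma(v)$ to $v$ and $-\sigma(v)$ to its parent, and then cut.
\item For a weight update, add the change in weight. Forward queries as they are.
\end{itemize}
A current component $K$ with root $u$ has initial weight $\sigma(u)-\sum_v\sigma(v)$, where $v$ ranges over the vertices that were cut from a parent in $K$. Apart from the weight changes, these terms are exactly what the vertices of $K$ have received in the copy. Hence all answers are correct.

It remains to play an unknown number $j$ of rounds in time $\fO(\tau(j))$, where $\tau(j)=j+Z(T,j)$.

\emph{A known number $j\le k^2$ of rounds.}
Every answer is a sum of at most $j$ variables, so $Z(T,j)\le j^2\le k^4$. If we cap the number of steps at $k^4$, the game tree has depth $\fO(k^4)$ and degree $k^{\fO(1)}$, and all coefficients have $\fO(k^4)$ bits. Minimax search therefore finds $Z(T,j)$ and an optimal strategy in $2^{k^{\fO(1)}}$ time.

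We precompute these for all $j\le k^2$ and all of the at most $4^k$ ordered rooted trees with at most $k$ vertices. Trees are indexed by their bracket sequences, and vertices by preorder. A strategy is stored as a tree that branches on the announced operation and gives the list positions of all operands and answers. Following it, with actual weights in place of the variables, takes $\fO(\tau(j))$ time. This is correct because identities between integer linear forms hold in every commutative group.

\emph{An unknown number of rounds.}
Record all rounds and, as in~\cite{BS26}, work in stages with budgets $\beta=1,2,4,\dots$. Stage $\beta$ scans for the largest $j_\beta\in\{0,\dots,k^2\}$ with $\tau(j_\beta)\le\beta$. It runs the strategy for $j_\beta$ rounds from the beginning of the record, and ends when round $j_\beta+1$ is due. The stage takes $\fO(\beta)$ time.

If $j\le k^2$ rounds lead us to a stage $\beta>1$, then $j>j_{\beta/2}$, and so $\tau(j)>\beta/2$. The total time is thus $\fO(\tau(j))$. If round $k^2+1$ arrives, we replay the record on the structure of Lemma~\ref{l:base} and use that structure from then on. This adds $\fO(k^2+j)=\fO(j)$ time.
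\end{proof}

\subsection{Adding up the costs}

The next lemma and its proof idea correspond to~\cite[Lemma~5.4]{BS26}.

\begin{lemma}\label{l:super}
If $T_1,\dots,T_p$ are vertex-disjoint subtrees of $F$ and $j_1,\dots,j_p\ge0$ are integers, then $\sum_i Z(T_i,j_i)\le Z(F,\sum_i j_i)$.
\end{lemma}
\begin{proof}
Fix an optimal strategy for $\sum_i j_i$ rounds on $F$. The adversary plays in phases, where phase $i$ consists of $j_i$ rounds that are legal in $T_i$. Suppose the phases before $i$ are fixed, and substitute $0$ for all their variables. Then phase $i$ starts with all weights and all list entries equal to zero, and with $T_i$ intact.

During the phase, weights outside $T_i$ remain zero. Also, the path in $F$ between two vertices of $T_i$ lies in $T_i$. So every query has the same answer in $F$ as in $T_i$, and the solver's responses, after the substitution, form a strategy on $T_i$. Hence some choice of the $j_i$ rounds forces at least $Z(T_i,j_i)$ steps. Fix this choice and go on to the next phase.
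\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:opt}]
Use Corollary~\ref{c:tiny}, and handle the released trees $T_1,\dots,T_p$ with Lemma~\ref{l:tiny}. The precomputation takes $2^{k^{\fO(1)}}=\fO(n)$ time. If $T_i$ receives $m_i$ operations after its release, then $\sum_i m_i\le m$, and the running time is
\[ \fO\Bigl(m+n+\sum_i Z(T_i,4m_i)\Bigr). \]
Lay intervals of lengths $4m_1,\dots,4m_p$ end to end in $[0,4m]$. At most three of them have one of the points $m,2m,3m$ in their interior. By~\eqref{e:crude}, their terms contribute $\fO(k^2+m)=\fO(n+m)$ to the sum. The other intervals fall into four groups, each of total length at most $m$. By Lemma~\ref{l:super}, monotonicity and~\eqref{e:opt}, each group contributes at most $Z(F,m)\le\OPT(F,m)+m$.
\end{proof}

\paragraph{Auxiliary vertices.}
For the sake of binarization, \cite{BS26} also allows inputs with marked vertices, which have weight zero and are never the argument of an operation. We do not need them, but the proof covers them too. Include the marks in the table index, and allow only \alg{add} at marked vertices in the game. Only~\eqref{e:opt} needs another look. Redirect an \alg{add} at a marked vertex to its lowest unmarked ancestor, from which it can never be separated. If there is no such ancestor, the vertex always stays connected to its root in $F$. In that case, accumulate the variable in a separate register, which is added to all answers for the component of that root. This gives $Z(F,m)\le\OPT(F,m)+\fO(m)$, which suffices.

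\end{document}
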